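\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{R}^{n}_{+}}
\newcommand{\Hc}{\overline{\mathbb{R}^{n}_{+}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The $n$-Laplacian Liouville equation on a half space]{A short proof of the classification for the $n$-Laplacian Liouville equation on a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq2$, we give a short proof of the theorem of Dai, Gui, Hu and Peng that classifies the finite mass solutions of $-\Delta_nu=e^u$ in $\Hs$ with a positive nonlinear Neumann boundary condition. The proof needs only classical local regularity theory, one rescaling argument and integration by parts. It does not use the sign of the boundary term, so it also covers the negative boundary condition, which those authors left open.
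\end{abstract}
\maketitle
{\small {\bf Keywords:} $n$-Laplacian, Liouville equation, Nonlinear Neumann condition, Classification, Half space.}

\section{Introduction}

\subsection{The problem and its background}
Let $n\geq2$ and $\kappa\in\R$. We study the finite mass problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&-\Delta_nu=e^u &&\text{in }\Hs,\\
&|\nabla u|^{n-2}\frac{\partial u}{\partial\nu}=\kappa\, e^{\frac{n-1}{n}u} &&\text{on }\partial\Hs,\\
&\int_{\Hs}e^u\dd x+\int_{\partial\Hs}e^{\frac{n-1}{n}u}\dd\sigma<\infty,
\end{aligned}
\right.
\end{equation}
where $\Hs=\{x_n>0\}$ and $\nu=-e_n$. A \emph{solution} is a function $u\in W^{1,n}_{\rm loc}(\Hc)$ for which both masses are finite and
\begin{equation}\label{eq:weak}
\int_{\Hs}|\nabla u|^{n-2}\nabla u\cdot\nabla\psi\dd x=\int_{\Hs}e^u\psi\dd x+\kappa\int_{\partial\Hs}e^{\frac{n-1}{n}u}\psi\dd\sigma
\end{equation}
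for every bounded $\psi\in W^{1,n}(\R^n)$ with compact support.

For $n=2$, Li and Zhu \cite{LZ} classified the solutions by moving spheres. The corresponding problem in the whole space was settled by Chen and Li \cite{CL} for $n=2$ and by Esposito \cite{E} for all $n$. Ciraolo, Esposito and Li \cite{CEL} recently reproved Esposito's theorem with a $P$-function, starting from the known asymptotics at infinity.

The method used here goes back to Obata \cite{Ob} and, in the presence of a boundary, to Escobar \cite{Es}. It was developed for the $p$-Laplacian with $p<n$ by Serrin and Zou \cite{SZ}, by Ciraolo, Figalli and Roncoroni \cite{CFR} and by Ou \cite{Ou}, and was adapted to the half space by Zhou \cite{Zhou}. Cai and Shouman \cite{CS} used it for smooth solutions on the two-dimensional disk, with boundary terms of either sign.

The closest work is that of Dai, Gui, Hu and Peng \cite{DGHP}, who classified the solutions of \eqref{eq:main} for $\kappa=1$ and all $n\geq2$. They obtain the asymptotics of $u$ and $\nabla u$ from a Brezis--Merle inequality, new boundary $L^\infty$-estimates, a Kelvin transform, $n$-harmonic replacement and the theory of isolated singularities. They then prove second-order regularity and an integral identity by means of two families of regularized mixed boundary problems. Their comparison arguments require a positive boundary term.

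\subsection{Main result}
\begin{thm}\label{thm:main}
Let $n\geq2$, $\kappa\in\R$ and $c_n=n\big(\frac{n^2}{n-1}\big)^{n-1}$. If $u$ is a solution of \eqref{eq:main}, then
\[
u(x)=\ln\frac{c_n\lambda^n}{\Big(1+(\lambda|x-x^0|)^{\frac{n}{n-1}}\Big)^n}
\]
for some $\lambda>0$ and $x^0\in\R^n$ with $\lambda x^0_n=-\kappa\, n\,c_n^{-1/n}$. In particular, $x^0$ lies in the lower half space when $\kappa=1$.
\end{thm}

\begin{rem}
The case $\kappa=1$ is \cite[Theorem 1.1]{DGHP}, under the same hypotheses. The relation between the parameters is printed there as $\lambda x_n^0=-c_n^{1/n}/n$, with the constant inverted. This is a misprint, and the formula for $v$ at the end of \cite[Section 5]{DGHP} gives the relation above. For instance, when $n=2$ the boundary condition reads $-4\lambda^2x^0_2=\sqrt8\,\lambda$, that is, $\lambda x_2^0=-2/\sqrt8$. For $\kappa<0$ and $n\geq3$ we know of no earlier proof.
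\end{rem}

\subsection{Ingredients and outline of the proof}
As in \cite{DGHP}, we put $v=ne^{-u/n}$ and $X=|\nabla v|^{n-2}\nabla v$, and show that the trace-free part $E$ of $DX$ vanishes. The argument is shortened in three places.

First, the behavior at infinity is obtained directly. The $n$-energy of $u$ on $\{|u-t|<1\}$ is bounded independently of $t$. This bound is scale invariant and fails for nonconstant affine functions, so rescaling gives $|\nabla u|\leq C/|x|$. Averaging the flux, Pohozaev and energy identities and applying H\"older's inequality then gives $u\geq-\frac{n^2}{n-1}\ln|x|-C$.

Second, since $n\geq2$ and $\nabla u$ is locally bounded, difference quotients give $X\in W^{1,2}_{\rm loc}$ up to the boundary. No approximate equation is needed.

Third, the boundary condition says that $Z=X-\kappa e_n$ is tangent to $\partial\Hs$. Integrating by parts with $Z$ therefore produces no boundary terms, and a logarithmic cut-off gives $E=0$. The shift by $\kappa e_n$ does the work of the Pohozaev-type correction that is added to the Serrin--Zou identity in \cite{Zhou,DGHP}.

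\subsection{Organization}
Section 2 contains the quoted local regularity results and two elementary lemmas. Section 3 treats the behavior at infinity and Section 4 the second-order regularity. Theorem \ref{thm:main} is proved in Section 5. No result of \cite{DGHP} is used.

\subsection{Notation}
Throughout, $u$ is a solution of \eqref{eq:main}, and constants $C$ may depend on $n$, $\kappa$ and $u$. Integrals with no stated domain are over $\Hs$.

\smallskip
\noindent(1) $\theta=\frac{n-1}{n}$, $\beta=\frac{n}{\theta}=\frac{n^2}{n-1}$, $a(\xi)=|\xi|^{n-2}\xi$ and $A=a(\nabla u)$.

\noindent(2) $B_r^+=B_r\cap\Hs$, $\Sigma_r=\partial B_r\cap\Hs$ and $\Gamma_r=B_r\cap\partial\Hs$, where $B_r=B_r(0)$.

\noindent(3) $\mu=e^u\dd x+\kappa e^{\theta u}\dd\sigma$. This is a finite signed measure on $\Hc$, and $\|\mu\|=|\mu|(\Hc)$.

\noindent(4) $(DY)_{ij}=\partial_jY_i$ for a vector field $Y$. For a unit vector $\tau$ and $h>0$, we write $\delta f=(f(\cdot+h\tau)-f)/h$.

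\section{Preliminaries}

Besides Schauder theory and basic properties of Sobolev functions, we use three classical local results.

\smallskip
\noindent{\bf(R1)} (Trudinger \cite{Tr}.) If $w\in W^{1,n}_{\rm loc}(\R^n)$, then $e^{|w|}\in L^p_{\rm loc}(\R^n)$ for all $p<\infty$.

\smallskip
\noindent{\bf(R2)} (Serrin \cite{S}.) If $w\in W^{1,n}_{\rm loc}(\R^n)$ solves $-\dv(a(\nabla w)+G)=f$ weakly, with $f,G\in L^p_{\rm loc}$ for all $p<\infty$, then $w$ is locally H\"older continuous.

\smallskip
\noindent{\bf(R3)} (DiBenedetto \cite{D}, Tolksdorf \cite{T}, Lieberman \cite{L}; see also \cite[Theorems 1.1 and 1.3]{An}.) Let $d\geq0$, $0<\gamma<1$, $\Omega=B_1\cap\{x_n>-d\}$ and $\Gamma=B_1\cap\{x_n=-d\}$. Suppose that $-\Delta_nw=f$ in $\Omega$ and $a(\nabla w)\cdot\nu=g$ on $\Gamma$ in the weak sense, and that
\[
\|w\|_{W^{1,n}(\Omega)}+\|f\|_{L^\infty(\Omega)}+\|g\|_{C^{0,\gamma}(\Gamma)}\leq K.
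\]
Then $\|w\|_{C^{1,\alpha}(\overline\Omega\cap B_{1/2})}\leq C_0$, where $\alpha>0$ and $C_0$ depend only on $n,\gamma,K$. (Independence of $d$ follows by applying the interior and boundary estimates on balls and half balls of fixed radii.)

\begin{lem}\label{lem:C1}
We have $u\in C^1(\Hc)$, and $u$ is smooth in $\Hs\cap\{\nabla u\neq0\}$. Moreover, the Pohozaev identity
\begin{equation}\label{eq:poh}
\dv\Big((x\cdot\nabla u)A-\frac1n|\nabla u|^nx\Big)=-x\cdot\nabla e^u
\end{equation}
holds in the sense of distributions in $\Hs$.
\end{lem}
\begin{proof}
Extend $u$ evenly in $x_n$. By (R1), $e^{pu}\in W^{1,1}_{\rm loc}(\R^n)$ for every $p>0$, so its trace on $\partial\Hs$ is locally integrable. Hence $e^u$ and $G=\kappa\operatorname{sgn}(x_n)e^{\theta u(x',0)}e_n$ lie in $L^p_{\rm loc}(\R^n)$ for all $p<\infty$. By \eqref{eq:weak}, $-\dv(a(\nabla u)+G)=e^u$ in $\R^n$. Thus $u$ is locally H\"older continuous by (R2), and then (R3) shows that $\nabla u$ is locally H\"older continuous on $\Hc$. Where $\nabla u\neq0$ the equation is nondegenerate, and Schauder theory gives interior smoothness.

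Identity \eqref{eq:poh} is known for $C^1$ solutions \cite{DMS}; here is a short proof. Test \eqref{eq:weak} with $\varphi\,\delta u$, where $0\leq\varphi\in C_c^\infty(\Hs)$. By convexity, $A\cdot\nabla\delta u\leq\frac1n\delta(|\nabla u|^n)$. Moving this last difference quotient onto $\varphi$ and letting $h\to0$, we get
\[
\int\varphi\,\partial_\tau e^u\leq\int\Big(\partial_\tau u\,A\cdot\nabla\varphi-\frac1n|\nabla u|^n\partial_\tau\varphi\Big).
\]
Both sides are odd in $\tau$, so equality holds. Thus $\dv(\partial_ju\,A-\frac1n|\nabla u|^ne_j)=-\partial_je^u$ for each $j$. Multiplying by $x_j$ and summing gives \eqref{eq:poh}, because $A\cdot\nabla u=|\nabla u|^n$.
\end{proof}

By mollification, the divergence theorem holds on half balls for fields that are continuous on $\Hc$ together with their distributional divergence. In particular, \eqref{eq:weak} gives $A\cdot\nu=\kappa e^{\theta u}$ at every point of $\partial\Hs$.

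\begin{lem}\label{lem:null}
Let $Z,\Psi\in W^{1,2}_{\rm loc}(\Hc;\R^n)$ satisfy $Z_n=\Psi_n=0$ on $\partial\Hs$, and let $\Psi$ have bounded support. Then
\[
\int\tr(DZ\,D\Psi)=\int\dv Z\,\dv\Psi .
\]
\end{lem}
\begin{proof}
Extend the first $n-1$ components of both fields evenly in $x_n$, and the last component oddly. The extensions lie in $W^{1,2}_{\rm loc}(\R^n)$ and both integrands are even, so it suffices to prove the identity on $\R^n$. For $\Psi\in C_c^\infty$, both sides equal $-\int_{\R^n}Z\cdot\nabla\dv\Psi$. The general case follows by density.
\end{proof}

\section{Estimates for $u$ and $\nabla u$ at infinity}

We begin with an energy bound. The test function is of the kind used by Boccardo and Gallou\"et \cite{BG} for equations with measure data.

\begin{lem}\label{lem:strip}
For every $t\in\R$, we have $\displaystyle\int_{\{|u-t|<1\}}|\nabla u|^n\leq32\|\mu\|$.
\end{lem}
\begin{proof}
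Let $w=(u-t+2)^+$. Choose $\eta\in C_c^\infty(\R^n)$ with $0\leq\eta\leq1$, $\eta=1$ on $B_R$ and $|\nabla\eta|\leq1/R$. Testing \eqref{eq:weak} with $\eta^nw/(1+w)$ and using Young's inequality, we get
\begin{align*}
\int\frac{\eta^n|\nabla w|^n}{(1+w)^2}&\leq\|\mu\|+n\int\eta^{n-1}|\nabla w|^{n-1}|\nabla\eta|\\
&\leq\|\mu\|+\frac12\int\frac{\eta^n|\nabla w|^n}{(1+w)^2}+\frac{C}{R^n}\int_{\{w>0\}}(1+w)^{2n-2}.
\end{align*}
The last integral is finite, since $(1+w)^{2n-2}\leq Ce^{u-t}$ where $w>0$. Letting $R\to\infty$ gives $\int(1+w)^{-2}|\nabla w|^n\leq2\|\mu\|$. Finally, $1<w<3$ on $\{|u-t|<1\}$.
\end{proof}

\begin{prop}\label{prop:grad}
We have $|x||\nabla u(x)|\leq C$ on $\Hc$, and $|x|^ne^{u(x)}\to0$ as $|x|\to\infty$.
\end{prop}
\begin{proof}
We use the standard doubling argument (see \cite{PQS}). Suppose that $|z_k||\nabla u(z_k)|\to\infty$ for some $z_k\in\Hc$. Then $|z_k|\to\infty$. Put $d_k(x)=\frac12|z_k|-|x-z_k|$, and let $x_k$ maximize $d_k|\nabla u|$ on $\Hc\cap\{d_k\geq0\}$. Set
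\[
r_k=\frac1{|\nabla u(x_k)|},\qquad L_k=\frac{d_k(x_k)}{2r_k}\geq\frac14|z_k||\nabla u(z_k)|\to\infty .
\]
If $x\in\Hc$ and $|x-x_k|\leq L_kr_k$, then $d_k(x)\geq\frac12d_k(x_k)$, so that $|x|\geq\frac12|z_k|$ and $|\nabla u(x)|\leq2/r_k$.

The function $w_k(y)=u(x_k+r_ky)-u(x_k)$ is defined on the half space $H_k=r_k^{-1}(\Hs-x_k)$, which contains $\Hs$. It satisfies $w_k(0)=0$, $|\nabla w_k(0)|=1$ and $|\nabla w_k|\leq2$ on $H_k\cap B_{L_k}$. With $\varepsilon_k=r_k^ne^{u(x_k)}$, it solves
\[
-\Delta_nw_k=\varepsilon_ke^{w_k}\ \text{ in }H_k,\qquad a(\nabla w_k)\cdot\nu=\kappa\varepsilon_k^\theta e^{\theta w_k}\ \text{ on }\partial H_k.
\]
Here $\varepsilon_k\to0$, because for large $k$
\[
e^{-2}|B_1^+|\,\varepsilon_k\leq\int_{B_1^+}\varepsilon_ke^{w_k}\leq\int_{\Hs\setminus B_{|z_k|/2}}e^u\to0 .
\]

Fix $L>1$ and consider $L^{-1}w_k(Ly)$ on $B_1\cap L^{-1}H_k$. For large $k$, this function and its gradient are bounded by $2$. Its data $f=L\varepsilon_ke^{w_k(Ly)}$ and $g=\kappa\varepsilon_k^\theta e^{\theta w_k(Ly)}$ tend to zero in the Lipschitz norm. Hence for $k\geq k(L)$ we may apply (R3) with $\gamma=\frac12$ and $K=K(n)$, and obtain
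\[
|\nabla w_k(y)-\nabla w_k(0)|\leq C_0(|y|/L)^\alpha\qquad\text{for }y\in B^+_{L/2},
\]
where $C_0$ and $\alpha$ depend only on $n$. Pass to a subsequence along which $\nabla w_k(0)$ converges to a unit vector $\xi$. Since $L$ is arbitrary, $w_k\to\xi\cdot y$ in $C^1_{\rm loc}(\Hc)$. Fatou's lemma, the scale invariance of the $n$-energy and Lemma \ref{lem:strip} now give
\[
\big|\{y\in\Hs:|\xi\cdot y|<1\}\big|\leq\liminf_{k\to\infty}\int_{\{|u-u(x_k)|<1\}}|\nabla u|^n\leq32\|\mu\|.
\]
The set on the left is half of a slab and has infinite measure. This contradiction proves the gradient bound.

It follows that $|u-u(x)|\leq C$ on $\Hs\cap B_{|x|/2}(x)$. Therefore
\[
|x|^ne^{u(x)}\leq C\int_{\Hs\setminus B_{|x|/2}}e^u\to0\qquad\text{as }|x|\to\infty.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
We have $u(x)\geq-\beta\ln|x|-C$ for $|x|\geq1$.
\end{prop}
\begin{proof}
Let $\omega$ be the area of $\Sigma_1$, and put
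\[
m=\mu(\Hc)/\omega,\qquad q=|x||\nabla u|,\qquad s=-x\cdot\nabla u .
\]
Write $[f]_r$ for the mean of $f$ over $\Sigma_r$, and for $R\geq2$ let
\[
\langle f\rangle_R=\frac1{\ln R}\int_1^R[f]_r\frac{\mathrm{d}r}{r}.
\]
This is the mean of $f$ with respect to a probability measure. If $[f]_r$ converges as $r\to\infty$, then $\langle f\rangle_R$ has the same limit. By Proposition \ref{prop:grad},
\begin{equation}\label{eq:osc}
|s|\leq q\leq C,\qquad |u-[u]_r|\leq C\ \text{ on }\Sigma_r,\qquad |u|\leq C\ln(2+|x|).
\end{equation}
Since $r\frac{\mathrm d}{\mathrm dr}[u]_r=-[s]_r$, we also have
\begin{equation}\label{eq:slope}
[u]_R=[u]_1-\langle s\rangle_R\ln R .
\end{equation}
It therefore suffices to prove that $\langle s\rangle_R\leq\beta+C/\ln R$ for large $R$.

\smallskip
\noindent{\bf Step 1: three identities.}
Integrating the equation over $B_r^+$ gives $\omega[q^{n-2}s]_r=\mu(B_r)$. Hence
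\begin{equation}\label{eq:I1}
\langle q^{n-2}s\rangle_R\to m\qquad\text{as }R\to\infty.
\end{equation}

Next, integrate \eqref{eq:poh} over $B_r^+$. The flux through $\Gamma_r$ is $\frac\kappa\theta\int_{\Gamma_r}x\cdot\nabla e^{\theta u}$. Integrating by parts on $B_r^+$ and on $\Gamma_r$, we find
\begin{align*}
\omega\Big[q^{n-2}s^2-\frac{q^n}{n}\Big]_r&=-\int_{B_r^+}x\cdot\nabla e^u-\frac\kappa\theta\int_{\Gamma_r}x\cdot\nabla e^{\theta u}\\
&=n\mu(B_r)-r\int_{\Sigma_r}e^u-\frac{\kappa r}{\theta}\int_{\partial\Gamma_r}e^{\theta u}\dd\mathcal H^{n-2}.
\end{align*}
The last two terms tend to zero, because $|x|^ne^u\to0$. Hence
\begin{equation}\label{eq:I2}
\langle q^{n-2}s^2\rangle_R-\frac1n\langle q^n\rangle_R\to nm .
\end{equation}

Finally, apply the divergence theorem to $(u-[u]_R)A$ on $B_R^+$. The flux through $\Sigma_R$ is bounded by \eqref{eq:osc}, so
\begin{align*}
\int_{B_R^+}|\nabla u|^n&=\int_{B_R}(u-[u]_R)\dd\mu+O(1)\\
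&=-\omega m[u]_R+\int_{B_R}u\dd\mu+[u]_R\,\mu(\Hc\setminus B_R)+O(1).
\end{align*}
The left side equals $\omega\langle q^n\rangle_R\ln R+O(1)$. By \eqref{eq:osc} and \eqref{eq:slope},
\begin{equation}\label{eq:I3}
\big|\langle q^n\rangle_R-m\langle s\rangle_R\big|\leq\frac{C\Lambda(R)}{\ln R},\qquad
\Lambda(R)=1+\int_{\Hc}\ln\big(2+\min\{|x|,R\}\big)\dd|\mu| .
\end{equation}
By dominated convergence, $\Lambda(R)/\ln R\to0$.

\smallskip
\noindent{\bf Step 2: the limit of $\langle s\rangle_R$.}
Since $|s|\leq q$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
|\langle s\rangle_R|^n\leq\langle q^{n-2}s^2\rangle_R\leq\langle q^n\rangle_R,\qquad \langle q^{n-2}s\rangle_R\leq\langle q^n\rangle_R^{\theta}.
\end{equation}
Let $b$ be the limit of the bounded function $\langle s\rangle_R$ along some sequence $R\to\infty$. Then $b\geq n$, by \eqref{eq:slope} and $|x|^ne^u\to0$. Along this sequence $\langle q^n\rangle_R\to mb$, by \eqref{eq:I3}. Thus \eqref{eq:holder} and \eqref{eq:I1} yield
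\[
b^n\leq mb\qquad\text{and}\qquad m\leq(mb)^\theta ,
\]
which together say that $m=b^{n-1}$. All three terms of the first chain in \eqref{eq:holder} therefore tend to $b^n$, and \eqref{eq:I2} becomes $\theta b^n=nb^{n-1}$. So $b=\beta$. We conclude that $\langle s\rangle_R\to\beta$ as $R\to\infty$, and that $m=\beta^{n-1}$.

\smallskip
\noindent{\bf Step 3: the rate.}
By \eqref{eq:osc} and \eqref{eq:slope}, we now have $u=-(\beta+o(1))\ln|x|$. Since $\beta>n$ and $\theta\beta>n-1$, the function $\ln(2+|x|)$ is $|\mu|$-integrable, so $\Lambda$ is bounded. Then \eqref{eq:holder} and \eqref{eq:I3} give
\[
\langle s\rangle_R^n\leq\beta^{n-1}\langle s\rangle_R+\frac{C}{\ln R}.
\]
For large $R$ we have $\langle s\rangle_R\geq1$. Dividing by $\langle s\rangle_R$ and taking the $(n-1)$-th root gives $\langle s\rangle_R\leq\beta+C/\ln R$.
\end{proof}

\section{Second-order regularity}

The interior part of the next statement is well known \cite{Lou}. In our setting the whole statement follows from Nirenberg's method of difference quotients. Note that for $\xi\neq0$,
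\begin{equation}\label{eq:N}
Da(\xi)=|\xi|^{n-2}N(\xi),\qquad N(\xi)=I+(n-2)\frac{\xi\otimes\xi}{|\xi|^2},\qquad I\leq N(\xi)\leq(n-1)I .
\end{equation}

\begin{prop}\label{prop:W12}
We have $A\in W^{1,2}_{\rm loc}(\Hc;\R^n)$, and $\nabla u\neq0$ almost everywhere.
\end{prop}
\begin{proof}
Let $\eta\in C_c^\infty(\R^n)$, and take difference quotients in the direction $e_j$, with $h$ small. If $j=n$, assume that $\operatorname{supp}\eta\subset\Hs$. We have $\delta A=M\nabla\delta u$, where $M$ is the mean of $Da$ over the segment from $\nabla u(x)$ to $\nabla u(x+he_j)$. The matrix $M$ is symmetric, and $0\leq M\leq CI$ on $\Hs\cap\operatorname{supp}\eta$, because $n\geq2$ and $u\in C^1(\Hc)$. Hence $|\delta A|^2\leq C\,\delta A\cdot\nabla\delta u$ there.

Take the difference quotient of \eqref{eq:weak} and test it with $\eta^2\delta u$. Since $\delta u$, $\delta(e^u)$ and $\delta(e^{\theta u})$ are bounded on $\Hc\cap\operatorname{supp}\eta$, we obtain
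\[
\int\eta^2|\delta A|^2\leq C\int\eta^2\,\delta A\cdot\nabla\delta u\leq C+C\int|\eta||\nabla\eta||\delta A| ,
\]
with $C$ independent of $h$. So $\int\eta^2|\delta A|^2$ stays bounded as $h\to0$. Thus $A\in W^{1,2}_{\rm loc}(\Hs)$, and $\partial_jA\in L^2_{\rm loc}(\Hc)$ for $j<n$.

On $\{A=0\}$ we have $DA=0$ almost everywhere, whereas $\tr DA=-e^u\neq0$. Hence this set has measure zero. Outside it, $DA=NS$, where $N=N(\nabla u)$ and $S=|\nabla u|^{n-2}D^2u$. The columns $Se_j=N^{-1}\partial_jA$ with $j<n$ lie in $L^2_{\rm loc}(\Hc)$. By symmetry, so does every entry of $S$ other than $S_{nn}$. Since $\tr(NS)=-e^u$ and $N_{nn}\geq1$, so does $S_{nn}$. Therefore $DA\in L^2_{\rm loc}(\Hc)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Set
\[
v=ne^{-u/n},\qquad X=a(\nabla v)=-e^{-\theta u}A,\qquad P=\frac{1+\theta|X|^{1/\theta}}{v}.
\]
By Proposition \ref{prop:W12} and the chain rule, the continuous functions $X$ and $P$ lie in $W^{1,2}_{\rm loc}(\Hc)$. Since $|X|^{1/\theta}=e^{-u}|\nabla u|^n$, problem \eqref{eq:main} gives
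\begin{equation}\label{eq:X}
\dv X=e^{-\theta u}\big(e^u+\theta|\nabla u|^n\big)=nP\ \text{ in }\Hs,\qquad X_n=\kappa\ \text{ on }\partial\Hs .
\end{equation}
So $E=DX-PI$ is trace-free. The gradient of $\xi\mapsto\theta|\xi|^{1/\theta}$ at $\xi=X$ is $\nabla v$. Differentiating $vP=1+\theta|X|^{1/\theta}$ therefore gives
\begin{equation}\label{eq:gradP}
v\nabla P=E^{T}\nabla v .
\end{equation}

\begin{prop}\label{prop:E}
We have $E=0$ almost everywhere in $\Hs$.
\end{prop}
\begin{proof}
We first recall a standard pointwise inequality (compare \cite[Lemma 4.5]{AKM}). At almost every point, \eqref{eq:N} gives $E=NS$, where now $N=N(\nabla v)$ and $S=|\nabla v|^{n-2}D^2v-PN^{-1}$ is symmetric. In an orthonormal basis in which $N=\operatorname{diag}(\ell_1,\dots,\ell_n)$, with $1\leq\ell_i\leq n-1$, we get
\begin{equation}\label{eq:alg}
|E|^2=\sum_{i,j}\ell_i^2S_{ij}^2\leq(n-1)\sum_{i,j}\ell_i\ell_jS_{ij}^2=(n-1)\tr(E^2).
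\end{equation}

Let $Z=X-\kappa e_n$, so that $DZ=E+PI$ and $Z_n=0$ on $\partial\Hs$. Let $\eta$ be Lipschitz with compact support in $\R^n$, and put $\varphi=\eta^2v^{1-n}$ and $\Psi=\varphi Z$. We apply Lemma \ref{lem:null}, integrate by parts once more using $\Psi_n=0$ on $\partial\Hs$, and insert \eqref{eq:gradP}:
\begin{align*}
0&=\int\Big(\tr(E\,D\Psi)-(n-1)P\dv\Psi\Big)\\
&=\int\Big(\varphi\tr(E^2)+\nabla\varphi\cdot EZ+(n-1)\varphi\,\nabla P\cdot Z\Big)\\
&=\int\Big(\varphi\tr(E^2)+\Big(\nabla\varphi+(n-1)\varphi\frac{\nabla v}{v}\Big)\cdot EZ\Big)\\
&=\int v^{1-n}\Big(\eta^2\tr(E^2)+2\eta\,\nabla\eta\cdot EZ\Big).
\end{align*}
By \eqref{eq:alg} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cacc}
\int\eta^2v^{1-n}|E|^2\leq4(n-1)^2\int v^{1-n}|Z|^2|\nabla\eta|^2 .
\end{equation}

Since $\theta\beta=n$, Propositions \ref{prop:grad} and \ref{prop:lower} show that for $|x|\geq1$,
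\[
v^{1-n}|Z|^2\leq C\big(e^{-\theta u}|\nabla u|^{2n-2}+e^{\theta u}\big)\leq C\big(|x|^n|x|^{2-2n}+|x|^{1-n}\big)\leq C|x|^{2-n}.
\]
For $R>1$, take $\eta=1$ on $B_R$, $\eta=2-\ln|x|/\ln R$ on $B_{R^2}\setminus B_R$, and $\eta=0$ elsewhere. Then \eqref{eq:cacc} gives
\[
\int_{B_R^+}v^{1-n}|E|^2\leq\frac{C}{(\ln R)^2}\int_{B_{R^2}\setminus B_R}\frac{\mathrm dx}{|x|^n}\leq\frac{C}{\ln R}.
\]
Letting $R\to\infty$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:E} and \eqref{eq:gradP}, $P$ is a positive constant and $DX=PI$. Hence $X=P(x-x^0)$ for some $x^0\in\R^n$, and the boundary condition in \eqref{eq:X} gives $Px_n^0=-\kappa$. Put $\lambda=\theta^\theta P$, and note that $c_n^{1/n}=n\theta^{-\theta}$. By the definitions of $v$ and $P$,
\[
e^{u/n}=\frac nv=\frac{nP}{1+\theta(P|x-x^0|)^{1/\theta}}=\frac{c_n^{1/n}\lambda}{1+(\lambda|x-x^0|)^{\frac n{n-1}}}.
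\]
Finally, $\lambda x_n^0=-\kappa\theta^\theta=-\kappa\, n\,c_n^{-1/n}$.
\end{proof}

\end{document}
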